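\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\Zag}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Non-vanishing of symmetric square $L$-functions]{Non-vanishing of symmetric square $L$-functions beyond the mollifier bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at least $82\%$ of the holomorphic Hecke cusp forms of level one and bounded weight have a symmetric square $L$-function that is non-zero at the central point. The previous record was $76.69\%$. A sharp large sieve inequality for quadratic Weyl sums lengthens the admissible mollifier. A majorant built from two squares then gives a larger proportion than that mollifier does.
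\end{abstract}

\keywords{Symmetric square $L$-functions; non-vanishing; large sieve; half-integral weight}
\subjclass[2020]{Primary: 11F67, 11L05, 11N35}
\maketitle

\section{Introduction}
Denote by $H_{2k}$ the set of normalized cuspidal Hecke eigenforms of weight $2k$ and level $1$. Let $\lambda(n)=\lambda_f(n)$ be the Hecke eigenvalues of $f$, scaled so that $|\lambda(p)|\le2$. The function
\[
L(s)=L(\sym^2f,s)=\zeta(2s)\sum_{n\ge1}\lambda(n^2)n^{-s}
\]
is entire and satisfies $L(1/2+\alpha)=X_k(\alpha)L(1/2-\alpha)$, where
\[
X_k(\alpha)=\frac{L_\infty(1/2-\alpha)}{L_\infty(1/2+\alpha)},\qquad
L_\infty(s)=2^{-s}\pi^{-3s/2}\Gamma\Big(\frac{s+1}2\Big)\Gamma(s+2k-1).
\]
Fix a non-negative $h\in C_c^\infty(0,\infty)$, not identically zero, and put
\[
\E\,Y=\Big(\sum_kh(k/K)\Big)^{-1}\sum_kh(k/K)\sum^h_{f\in H_{2k}}Y_f .
\]
The superscript indicates the harmonic weight $2\pi^2/((2k-1)L(1))$. Our main result is the following.

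\begin{thm}\label{thm:main}
For all sufficiently large $K$,
\[
\sum_kh\Big(\frac kK\Big)\sum^h_{\substack{f\in H_{2k}\\L(\sym^2f,1/2)\ne0}}1\ \ge\ 0.82\sum_kh\Big(\frac kK\Big)\sum^h_{f\in H_{2k}}1 .
\]
The same inequality holds without the harmonic weights.
\end{thm}

Khan \cite{Khan} showed that a mollifier of length $K^a$ leads to the proportion $1-(1+a)^{-3}$. He could take $a<1/2$, which gives $70.37\%$. Balkanova and Frolenkov \cite{BF} reached $a<5/8$, that is, $76.69\%$; they treat Maass forms in \cite{BFMaass}. The expected proportion is $100\%$. Theorem \ref{thm:main} falls short of this, and also of the value $8/9$ that Iwaniec, Luo and Sarnak \cite{ILS} obtained under the Generalized Riemann Hypothesis.

The first ingredient is a twisted second moment. Let
\[
M_r(\alpha,\beta)=\zeta(1+2\alpha)\zeta(1+2\beta)\zeta(1+\alpha+\beta)\sum_{e_1e_2|r}\frac{\mu^2(e_1)}{(e_1e_2)^{1/2+\beta}}\Big(\frac{e_2}r\Big)^{1/2+\alpha},
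\]
and define $\mathcal E_r$ by
\begin{multline*}
\E\,\lambda(r^2)L(\tfrac12+\alpha)L(\tfrac12+\beta)=M_r(\alpha,\beta)+M_r(-\alpha,\beta)\,\E X_k(\alpha)\\
+M_r(\alpha,-\beta)\,\E X_k(\beta)+M_r(-\alpha,-\beta)\,\E X_k(\alpha)X_k(\beta)+\mathcal E_r .
\end{multline*}

\begin{thm}\label{thm:moment}
Let $\Re\alpha,\Re\beta\ll1/\log K$ and $|\alpha|,|\beta|,|\alpha\pm\beta|\ge1/\log K$. For $R\le K^{3/2-\epsilon}$ we have
\[
\sum_{r\le R}\frac{|\mathcal E_r|}{\sqrt r}\ll(2+|\alpha|+|\beta|)^{O_\epsilon(1)}\frac{R^{2/3}}{K^{1-\epsilon}} .
\]
\end{thm}

At $\alpha=\beta=0$, individual twists $r\ll K^{5/4-\epsilon}$ are treated in \cite{BF}. A shifted moment with $r<K^{1-\epsilon}$ appears in \cite{Yin}. We start as in \cite{BF}, with Zagier's formula followed by Voronoi summation. We then evaluate one more sum exactly. This turns the error term into a second moment of quadratic $L$-functions, twisted by the Weyl sums
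\[
W_n(r)=\sum_{\substack{b\Mod{2r}\\b^2\equiv n\Mod{4r}}}\ee\Big(\frac b{2r}\Big),\qquad \ee(x)=\exp(2\pi ix).
\]
As in Soundararajan's work on quadratic characters \cite{Sound}, the average over $r$ is handled by a large sieve inequality.

\begin{thm}\label{thm:sieve}
For any complex numbers $a_r$,
\[
\sum_{|n|\le R^{2/3}}\Big|\sum_{R<r\le2R}a_rW_n(r)\Big|^2\ll R^{4/3+\epsilon}\sum_r|a_r|^2 .
\]
\end{thm}

The exponent $4/3$ is optimal: take $a_r$ to be the indicator function of the primes, and let $n$ run over squares.

Theorem \ref{thm:moment} permits $a<3/4$, which yields $1-(4/7)^3=0.8134\ldots$. The second ingredient takes us past this value without extending the range of Theorem \ref{thm:moment}. The mollifier method majorizes the indicator function of the event $L(1/2)=0$ by one square, $(1-L(1/2)M)^2$. We use instead the inequality
\begin{equation}\label{eq:sos}
1\le(1+2UV)^2+(\sigma U-\sigma^{-1}V)^2\qquad(U,V\in\R,\ \sigma>0).
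\end{equation}
When $L(1/2)=0$, our $U$ agrees with a centred sum over primes up to $K^{1/4}$, and $V$ with a mollifier multiplied by a partial sum of $L(1/2)$. The product $UV$ thus imitates a mollifier of length $K$. Its mean square can still be computed, because the partial sum is short. The second square in \eqref{eq:sos} is small on average, because on this event $V$ can be expressed through the omitted end of $L(1/2)$, which has little weight in the approximate functional equation.

The paper is arranged as follows. Section \ref{sec:not} fixes the notation, and Theorem \ref{thm:sieve} is proved in Section \ref{sec:kl}. The summation formulas of Sections \ref{sec:zag} and \ref{sec:first} lead to Theorem \ref{thm:moment} in Section \ref{sec:second}. In Section \ref{sec:off} we average short Dirichlet polynomials, using the character expansion of Young \cite{Young}. In Section \ref{sec:T} we introduce the polynomials from which $U$ and $V$ are built. Their moments are computed through ratios of $L$-functions, in the manner of Conrey and Snaith \cite{CS}. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

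\section{Notation}\label{sec:not}
We write $Y\lle Z$ for $Y\ll K^\epsilon Z$; in Section \ref{sec:kl} it means $Y\ll R^\epsilon Z$. A quantity is \emph{negligible} if it is $O(K^{-A})$, respectively $O(R^{-A})$, for every $A$. The condition $n\sim N$ means $N<n\le2N$, and an asterisk restricts a sum to reduced residues.

In Sections \ref{sec:zag}--\ref{sec:second} we put $s=1/2+\alpha$ and $z=1/2+\beta$, where $|\Re\alpha|$ and $|\Re\beta|$ are small in terms of $\epsilon$. Implied constants there may depend polynomially on $|\alpha|^{\pm1}$, $|\beta|^{\pm1}$ and $|\alpha\pm\beta|^{-1}$.

The Hecke relations and the Petersson formula read
\begin{gather}
\lambda(m^2)\lambda(n^2)=\sum_{g|(m,n)}\sum_{e|g}\mu^2(e)\lambda\big((emn/g^2)^2\big),\label{eq:hecke}\\
\E\,\lambda(m^2)\lambda(n^2)=\one_{m=n}+2\pi\sum_{c\ge1}\frac{S(m^2,n^2;c)}c\mathcal J\Big(\frac{4\pi mn}c\Big),\label{eq:pet}
\end{gather}
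where $\mathcal J(x)$ is the average of $(-1)^kJ_{2k-1}(x)$ with weights $h(k/K)$. The next lemma is a variant of \cite[Corollary 8.2]{ILS}.

\begin{lem}\label{lem:bessel}
We have $\mathcal J(x)=\Re\big(e^{ix}x^{-1/2}B(K^2/x)\big)$, where
\[
B(v)=\frac{1+i}{\sqrt\pi}\,\frac{\int h(t)e^{2it^2v}\,dt}{\int h(t)\,dt}+O(1/K)
\]
in each Schwartz seminorm on $[0,\infty)$. Moreover, $\int_0^\infty\Re B(v)v^{-1/2}dv$ is negligible.
\end{lem}
\begin{proof}
Fix a smooth $\varrho$ with $\varrho(y)+\varrho(-y)=1$ and $\varrho(y)=0$ for $y\le-1/2$. Let $\mathcal H(\theta)$ be $\varrho(\cos\theta)$ times the average of $\cos((2k-1)\theta)$. Bessel's integral gives
\[
\mathcal J(x)=\Re\Big(\frac{ie^{ix}}\pi\int_{-\pi}^\pi e^{-ix(1-\cos\theta)}\mathcal H(\theta)\,d\theta\Big).
\]
Put $w=2K\sin(\theta/2)$ and write $K\mathcal H(\theta)\,d\theta=\big(\int g(t)e^{2itw}dt\big)dw$. By Poisson summation in $k$, we have $g(t)=h(|t|)/(2\int h)+O(1/K)$ in each Schwartz seminorm. Integration by parts shows that $g$ and its derivatives are negligible near $t=0$.

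Evaluating the Fresnel integral gives $B(v)=(1+i)\pi^{-1/2}\int g(t)e^{2it^2v}dt$, which has the stated form for $v\le K^2$. In the range $1\le x\le2$ we pass smoothly to the choice $B(K^2/x)=x^{1/2}e^{-ix}\mathcal J(x)$, which is $O((x/K)^A)$ for $x\le2$. Finally, $\int_0^\infty\sin(bx)\,dx/x=\pi/2$ for $b>0$. So the last integral in the lemma is $\frac K2\int\mathcal H$ up to a negligible error, and this is negligible.
\end{proof}

\section{Kloosterman sums of half-integral weight}\label{sec:kl}
Let $\epsilon_d=1$ or $i$ according as $d\equiv1$ or $3\Mod4$. For $4|c$ put
\[
\Kl(m,n;c)=\sums_{d\Mod c}\epsilon_d\Big(\frac cd\Big)\ee\Big(\frac{m\bar d+nd}c\Big),\qquad
\sigma_q(n,u)=\frac{(1-i)(1+\one_{2\nmid q})}{4\sqrt q}\Kl(n,u^2;4q).
\]
Kohnen's identity (\cite[Proposition 5]{Koh}, \cite[Proposition 1]{DIT}) states that, for $n\equiv0,1\Mod4$,
\begin{equation}\label{eq:kohnen}
W_n(u;q):=\sum_{\substack{b\Mod{2q}\\b^2\equiv n\Mod{4q}}}\ee\Big(\frac{ub}{2q}\Big)=\sum_{d|(u,q)}\sigma_{q/d}(n,u/d).
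\end{equation}
For $4|m$ let $\kappa_m(y)=\epsilon_y(\frac my)\ee((y+\bar y)/m)$. Write $q_3$ for the cube-full part of $q$.

\begin{lem}\label{lem:kappa}
Let $q\le A\le R^2$, and let $m\le A$ run over the multiples of $[4,q]$. Then
\begin{equation}\label{eq:entry}
\sum_m\frac1m\max_x\Big|\sums_{\substack{y\Mod m\\y\equiv x\Mod q}}\kappa_m(y)\Big|\lle\frac{A^{1/2}}{q^{3/2}} .
\end{equation}
For a character $\chi$ modulo $q$,
\begin{equation}\label{eq:norm}
\sum_m\frac1m\Big|\sums_{y\Mod m}\kappa_m(y)\chi(y)\Big|\lle\frac{A^{1/2}}q\Lambda(q,\chi).
\end{equation}
Here $\Lambda(q,\chi)\ge1$ depends only on $q$ and on the component $\chi_3$ of $\chi$ modulo $q_3$, and $\sum_{\chi_3}\Lambda^4\ll q_3$.
\end{lem}
\begin{proof}
Write $m=qm_0m_1$, where $m_1$ is the product of the primes $p\nmid q$ with $p\|m$. The inner sum in \eqref{eq:entry} is a Sali\'e sum modulo $m_1$ times a sum of at most $m_0$ terms. So the left side is $\lle q^{-1}\sum_{m_0}(A/qm_0)^{1/2}$. Since $m_0$ is a square-full number times a divisor of $q$, this proves \eqref{eq:entry}.

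The function $\epsilon_y(\frac my)$ is a combination of two characters. Hence the inner sum in \eqref{eq:norm} factors into sums $S_\psi(c)=\sum_y\psi(y)\ee(n(y+\bar y)/c)$ with $(n,c)=1$. These are $O(c^{1/2})$ for $c=p$ by Weil's bound, and for $c=p^2$ by direct evaluation. For any $c$, orthogonality and Weil's bound give
\[
\sum_{\psi\Mod c}|S_\psi(c)|^4=\phi(c)\sums_{x\Mod c}|S(n(x-1),n(\bar x-1);c)|^2\lle c^2\sum_{x\Mod c}(x-1,c)\lle c^3 .
\]
Take $c$ to be the cube-full part $m_3$ of $m$. Maximize the inner sum in \eqref{eq:norm} over the components of $\chi$ other than $\chi_3$. The fourth powers of these maxima have sum $\lle m^2m_3$. Now \eqref{eq:norm} follows from Minkowski's inequality and the bound $\sum_mm^{-1/2}(m_3/q_3)^{1/4}\lle A^{1/2}/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
By \eqref{eq:kohnen} we may replace $W_n(r)$ by $r^{-1/2}\Kl(n,1;4r)$. As in \cite{HB}, we enlarge the range of $n$ by positivity. The enlargement will depend on the support of $\hat a(\theta)=\sum a_r\ee(r\theta)$.

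\emph{Step 1: decomposition.} Put $\hgt(q)=qq_3^{-1/3}$. There are $O(X^{1/3})$ cube-full numbers up to $X$, so
\begin{equation}\label{eq:height}
\sum_{\hgt(q)\le F}q\lle F^2 .
\end{equation}
Let $\Delta=R^{2\epsilon-1}$ and $F=1,2,4,\dots,F_0$, where $F_0\asymp R^{1/3}$. Let $\Omega_F\subset\R/\mathbb Z$ be the $\Delta$-neighbourhood of the reduced fractions $t/q$ with $\hgt(q)<F$, and set $\Omega_{2F_0}=\R/\mathbb Z$. Let $a^F$ have Fourier transform $\hat a\one_{\Omega_{2F}\setminus\Omega_F}$.

Fix $U\in C_c^\infty(1/2,3)$ equal to $1$ on $[1,2]$. Fix an even Schwartz function $w\ge\one_{[-1,1]}$ with $\hat w$ compactly supported. Put $b_r=U(r/R)r^{-1/2}a_r^F$ and $H=R^{2/3}F^2$. It suffices to prove that
\[
\mathcal Q:=\sum_{d\text{ odd}}d^2\sum_nw\Big(\frac{nd^2}H\Big)\Big|\sum_rb_{dr}\Kl(n,1;4r)\Big|^2\lle R^{4/3}\|a\|^2 .
\]
The terms $d>1$ are included to remove a coprimality condition.

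\emph{Step 2: Poisson summation.} Open the square and sum over $n$. This gives a sum over pairs
$\gamma=\left(\begin{smallmatrix}x&*\\c&z\end{smallmatrix}\right)$,
$\gamma'=\left(\begin{smallmatrix}x'&*\\c'&z'\end{smallmatrix}\right)$
in $\Gamma_0(4)$ with $c,c'>0$, taken modulo translations on the right and simultaneous translations on the left. Write
$\gamma'^{-1}\gamma=\left(\begin{smallmatrix}y&*\\m&\bar y\end{smallmatrix}\right)$.
Then
\[
\frac{x'}{c'}-\frac xc=\frac m{cc'},\qquad c=c'y+z'm,\qquad c'=c\bar y-zm .
\]
The terms $m=0$ contribute $O(H\|a\|^2)$, and the terms $m<0$ are conjugate to those with $m>0$. For $m>0$ all three lower left entries are positive, so the theta multiplier of $\gamma$ is the product of those of $\gamma'$ and $\gamma'^{-1}\gamma$. Also
\[
\frac zc-\frac{z'}{c'}=\frac{y+\bar y}m-\frac1m\Big(\frac c{c'}+\frac{c'}c\Big).
\]
The pair is determined by $m$, $y\bmod m$ and $(c',z')$. As $d$ varies, $(dc',dz')$ runs over all pairs $(4r',z'')$ with $z''$ odd. Hence the terms $m>0$ sum to
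\[
H\sum_{4|m}\ \sums_{y\Mod m}\kappa_m(y)\sum_{r-r'y\equiv m/4\Mod{m/2}}b_r\overline{b_{r'}}\,\hat w\Big(\frac{Hm}{16rr'}\Big)\ee\Big(-\frac{r/r'+r'/r}m\Big).
\]
Here $m\le A$ with $A\asymp R^2/H$. Separate $r$ and $r'$ by Fourier inversion, detect the congruence by additive characters, and group these by their denominator $q$. It remains to bound
\begin{equation}\label{eq:gram}
\frac HR\sum_q\sum_{\substack{m\le A\\ [4,q]|m}}\frac1m\Big|\sums_{t\Mod q}\ \sums_{y\Mod m}\kappa_m(y)\hat b_1(t/q)\overline{\hat b_2(ty/q)}\Big| ,
\end{equation}
where $b_i(r)=U(r/R)a^F_r\ee(\tau_ir/R)$ with $|\tau_i|\le R^\epsilon$. The functions $\hat b_i$ are negligible outside the $\Delta/2$-neighbourhood of $\Omega_{2F}\setminus\Omega_F$. In particular we may assume $\hgt(q)\ge F$. Put $Q_0=R/F$ if $F<F_0$, and $Q_0=A$ if $F=F_0$. In both cases $Q_0\asymp R/F$.

\emph{Step 3: the range $q>Q_0$.} Here $t/q$ must lie within $2\Delta$ of a different fraction $t'/q'$ with $\hgt(q')<2F$. For given $q'$, the inequality $0<|tq'-t'q|\le2\Delta qq'$ has $O(\Delta qq')$ solutions. By \eqref{eq:height}, only $\lle qF^2/R$ values of $t$ matter, and the same is true of $ty$. By \eqref{eq:entry} and the additive large sieve, the terms $q\sim Q$ contribute
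\[
\lle\frac HR\cdot\frac{A^{1/2}}{Q^{3/2}}\cdot\frac{QF^2}R\cdot Q^2\|a\|^2\ll\frac{HA^2F^2}{R^2}\|a\|^2\ll R^{4/3}\|a\|^2 .
\]

\emph{Step 4: the range $q\le Q_0$.} Expand in characters modulo $q$, and put $B_i(q,\chi)=\phi(q)^{-1/2}\sum_t\chi(t)\hat b_i(t/q)$. Let $\mathcal X$ be the set of pairs $(q,\chi)$ with $q\sim Q$, $q_3\sim Q_3$ and $\Lambda(q,\chi)\sim\Lambda$. By Lemma \ref{lem:kappa},
\[
\Lambda\ll Q_3^{1/4},\qquad|\mathcal X|\ll Q^2Q_3^{-2/3}\Lambda^{-4}.
\]
Let $D$ be the least constant such that $\sum_{\mathcal X}|B_i|^2\le D\|b_i\|^2$ for all sequences supported on $r\le3R$. We bound $D$ in two ways.

For fixed $q_3$ the fractions $t/q$ are $\gg Q_3/Q^2$ apart, so $D\ll Q_3^{1/3}(R+Q^2/Q_3)$. Next consider the Gram matrix of the linear forms $B_i(q,\chi)$ with respect to a band-limited majorant of $[0,3R]$. Coinciding fractions contribute $O(R)$ on the diagonal and nothing elsewhere. For given $q,q'$ there are $O(Q^2/R)$ pairs of distinct fractions at distance $O(1/R)$, and they contribute $\lle Q$ to each entry. Hence $D\lle R+|\mathcal X|Q$. Together these give
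\[
D\lle R+Q^2Q_3^{-2/3}+(Q_3^{1/3}R)^{2/3}(|\mathcal X|Q)^{1/3}\ll R+Q^2Q_3^{-2/3}+R^{2/3}Q\Lambda^{-4/3}.
\]
Since $\hgt(q)\ge F$, we get $\Lambda D/Q\lle R/F+Q+R^{2/3}\ll R/F$. By \eqref{eq:norm}, the contribution to \eqref{eq:gram} is $\lle HA^{1/2}F^{-1}\|a\|^2\ll R^{4/3}\|a\|^2$.
\end{proof}

\section{Zagier $L$-series and the Voronoi summation formula}\label{sec:zag}
Let $\rho_q(n)=W_n(0;q)$. Zagier's $L$-series \cite{Zag} is
\[
\Zag_n(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(n)}{q^s}.
\]
We have $\Zag_0(s)=\zeta(2s-1)$. If $n=D\mathfrak f^2$ with $D$ a fundamental discriminant or $1$, then
\[
\Zag^*_n:=|n|^{\alpha/2}\Zag_n(s)\ll|n|^\epsilon|L(s,\chi_D)|.
\]
By \cite[Theorem 2]{HB},
\begin{equation}\label{eq:fourth}
\sum_{|D|\le X}|L(s,\chi_D)|^4\ll X^{1+\epsilon}.
\end{equation}

\begin{lem}\label{lem:voronoi}
For integers $u$ and $N\ge1$, and $\phi\in C_c^\infty(\R_\pm)$,
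\[
\sum_{l\equiv u^2\Mod{4N}}\Zag_l^*\phi(l)=\frac1N\sum_{q|N}\frac1{\sqrt q}\sum_{n\equiv0,1\Mod4}\sigma_q(n,u)\int\phi(l)\,\mathcal B_n\Big(\frac{\sqrt{|l|}}q\Big)dl .
\]
Here $\mathcal B_0(x)=c_+x^\alpha+c_-x^{-\alpha}$, and $\mathcal B_n(x)=\Zag_n^*\mathcal B(\pi x\sqrt{|n|})$ for $n\ne0$. The kernel $\mathcal B$ is a combination of $J_\alpha$ and $J_{-\alpha}$ if $nl>0$, and a multiple of $K_\alpha$ if $nl<0$. All coefficients depend only on $\alpha$ and on the signs of $n$ and $l$. We have $c_\pm\ll1$ and $\mathcal B(x)\ll\min(x^{-\epsilon},x^{-1/2})$.
\end{lem}
\begin{proof}
This is the Voronoi formula of \cite[Theorems 1.1, 1.2, 1.4 and Corollary 1.5]{BFV}, applied after detecting the congruence by the characters $\ee(a(l-u^2)/c)$ with $c|4N$. The kernels are those of \cite[(1.7)--(1.10)]{BFV}.

The sums over $a$ do not depend on $\alpha$, and are evaluated in the proof of \cite[Lemma 8.2]{BF}. The modulus $c=4q$ produces $\ee(-1/8)\Kl(n,u^2;4q)$. For odd $q$, the moduli $c=q$ and $c=2q$ produce the same integral transform, for $n\equiv0$ and $n\equiv1\Mod4$ respectively. In both cases the factor is
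\[
\sqrt2(-1)^{un}\bar\epsilon_q\sums_{d\Mod q}\Big(\frac dq\Big)\ee\Big(\frac{\bar4(n\bar d+u^2d)}q\Big)=\ee(-1/8)\Kl(n,u^2;4q).
\]
So for every $q|N$ the total factor is $\sqrt{8q}\,\sigma_q(n,u)$.
\end{proof}

\section{The first moment}\label{sec:first}
We need Zagier's formula \cite{Zag,BF18} after averaging over $k$.

\begin{lem}\label{lem:first}
For $m\ge1$,
\[
\E\,\lambda(m^2)L(s)=\frac{\zeta(2s)}{m^s}+\frac{m^{s-1}}{K^{2\alpha}}\Big(g_0\zeta(2\alpha)+\sum_{u\ne0}\Zag_{u^2+4um}(s)\,G\Big(\frac{K^2u}m\Big)\Big).
\]
The function $G$ vanishes for $v\le-3K^2$ and satisfies
\[
(v\partial_v)^jG(v)\ll|v|^{-\epsilon}(1+|v|)^{-A},\qquad G(v)=g_0+g_\pm|v|^\alpha+O(|v|^{1/2})\quad(v\to\pm0),
\]
with $g_0,g_\pm\ll1$. As $K\to\infty$, $G$ tends to a limit, and the difference obeys the same estimates with an extra factor $1/K$.
\end{lem}
\begin{proof}
For $\Re s=3$, apply \eqref{eq:pet} and then Poisson summation in $n$ modulo $c$. Since
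\[
\frac1c\sum_{n\Mod c}S(m^2,n^2;c)\ee\Big(\frac{tn}c\Big)=\sum_{d|c}\mu(c/d)\rho_d(t^2-4m^2),
\]
the off-diagonal part is $m^{s-1}\sum_{t\in\mathbb Z}\Zag_{t^2-4m^2}(s)I(t/2m)$, where
\begin{align*}
I(y)&=2\pi\int_0^\infty x^{-s}\mathcal J(4\pi x)\cos(4\pi xy)\,dx\\
&=\frac{\sqrt\pi(4\pi)^\alpha}{2K^{2\alpha}}\sum_\pm\int_0^\infty\Re\big(B(1/x)e^{iK^2(1\pm y)x}\big)\frac{dx}{x^{1+\alpha}} .
\end{align*}
As $I$ is even, we may replace it by $2\varrho I$. Put $t=2m+u$ and $G(v)=2K^{2\alpha}(\varrho I)(1+v/2K^2)$. Integration by parts continues the last integral in $\alpha$ and gives the first estimate. The second follows from $B(1/x)=B(0)+O(1/x)$, and $g_0$ is the continuation of $G(0)$ from $\Re\alpha>0$. The final claim follows from Lemma \ref{lem:bessel}.
\end{proof}

\section{The second moment}\label{sec:second}
We now prove Theorem \ref{thm:moment}. Put $\mathcal D_r(z)=\zeta(2z)\sum_m\lambda(m^2r^2)m^{-z}$. By \eqref{eq:hecke},
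\begin{equation}\label{eq:LD}
\lambda(r^2)L(z)=\sum_{e_1e_2|r}\mu^2(e_1)(e_1e_2)^{-z}\mathcal D_{r/e_2}(z).
\end{equation}

\subsection{An exact formula}
Assume first that $\Re z=10$. Lemma \ref{lem:first} gives
\begin{gather*}
\E\,L(s)\mathcal D_r(z)=\frac{\zeta(2s)\zeta(2z)\zeta(s+z)}{r^s}+\frac{g_0\zeta(2\alpha)\zeta(2z)\zeta(1+z-s)}{K^{2\alpha}r^{1-s}}+\Sigma(r),\\
\Sigma(r)=K^{-2\alpha}\zeta(2z)r^z\sum_{u\ne0}\ \sum_{m\ge1,\ r|m}m^{s-z-1}\Zag_{u^2+4um}(s)G(K^2u/m).
\end{gather*}
Apply Lemma \ref{lem:voronoi} with $l=u^2+4um$ and $N=r|u|$. The test function is supported away from $l=0$ and decays fast enough for the formula to hold. Substituting $m=|u|x$, we get
\[
\Sigma(r)=4\zeta(2z)r^{z-1}\sum_n\sum_{u\ge1}\sum_{q|ru}u^{1/2-z}q^{-1/2}\sigma_q(n,u)\Phi_n(u/q),
\]
where
\[
\Phi_n(y)=K^{-2\alpha}\sum_\pm\int_0^\infty(4x\pm1)^{-\alpha/2}x^{\alpha-\beta-1}G(\pm K^2/x)\,\mathcal B_n\big(y\sqrt{4x\pm1}\big)\,dx .
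\]
Inverting \eqref{eq:kohnen} replaces $\sigma_q(n,u)$ by $W_n(u;q)$ and introduces the factor $1/\zeta(z)$.

Write $u=vj$ and $q=va$ with $(j,a)=1$, so that $a|r$. To each $b\bmod2a$ with $b^2\equiv n\Mod{4a}$ attach the polynomial $F(w)=aw^2+bw+(b^2-n)/4a$. The number of lifts of $b$ that occur in $W_n(vj;va)$ equals the number $N_F(v)$ of roots of $F$ modulo $v$. Therefore
\begin{equation}\label{eq:exact}
\Sigma(r)=4r^{z-1}\sum_{a|r}\frac1{\sqrt a}\sum_{(j,a)=1}\frac1{j^\beta}\sum_n\Phi_n\Big(\frac ja\Big)\sum_{\substack{b\Mod{2a}\\b^2\equiv n\Mod{4a}}}\ee\Big(\frac{jb}{2a}\Big)\mathscr Z_F(z),
\end{equation}
where $\mathscr Z_F(z)=\zeta(2z)\zeta(z)^{-1}\sum_vN_F(v)v^{-z}$. We shall see that all terms continue meromorphically in $z$ to a neighbourhood of the critical line.

\subsection{The terms $n\ne0$}
Call their sum $\Sigma^*(r)$. We have $\Phi_n(y)=\Zag_n^*\Phi(ny^2)$ for a function $\Phi$ independent of $n$. Integrating by parts with Bessel's equation, we obtain
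\begin{equation}\label{eq:Phi}
(y\partial_y)^i\Phi(y)\lle|y|^{-\epsilon}(1+K^2|y|)^{-A}.
\end{equation}

Write $n=D\mathfrak f^2$ and $F=dF_0$, where $F_0$ is primitive with leading coefficient $a_0$ and discriminant $n_0$. Then $N_F(v)=(d,v)N_{F_0}(v/(d,v))$. For $i\ge1$,
\[
N_{F_0}(p^i)=\rho_{p^i}(n_0)\ \text{ if }p\nmid a_0,\qquad N_{F_0}(p^i)=\one_{p\nmid n_0}\ \text{ if }p|a_0 .
\]
So the Euler factor of $\mathscr Z_F(z)/L(z,\chi_D)$ at $p$ depends only on $d$, on $n$, and on whether $p|a_0$. If $p\nmid\mathfrak f$, it equals $1$ for $p\nmid a_0$ and $1+O(p^{-1/2+\epsilon})$ for $p|a_0$. If $p|\mathfrak f$, it is $O(p^{v_p(d)/2+\epsilon v_p(n)})$ in both cases, since $\rho_{p^i}(n_0)\ll p^{\min(i/2,v_p(\mathfrak f))}$. Hence
\[
\mathscr Z_F(z)=L(z,\chi_D)\sum_{g|a_0}c_{d,g}(n),\qquad c_{d,g}(n)\ll(g|n|)^\epsilon\Big(\frac{d\,(g,\mathfrak f)}g\Big)^{1/2}.
\]

Remove the primitivity of $F_0$ by M\"obius inversion over $e|F_0$. Write $a=der_1$, $r=r_0a$ and $n=d^2e^2n_1$. The sum over $b$ becomes $W_{n_1}(j;r_1)$, which equals $W_{n_1j^2}(r_1)$ because $(j,r_1)=1$.

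Fix $r_0,d,e,g,j$ and a range $r_1\sim R_1$. Separate the variables in $\Phi$ by Mellin inversion. The corresponding part of $\sum_{r\le R}|\Sigma^*(r)|r^{-1/2}$ is
\[
\lle\frac1{r_0(deR_1)^{3/2}}\sum_{0<|n_1|j^2\lle R_1^2/K^2}\big|\Zag_n^*L(z,\chi_D)c_{d,g}(n)\big|\,\Big|\sum_{r_1\sim R_1,\ g|er_1}a_{r_1}W_{n_1j^2}(r_1)\Big|
\]
for some $|a_{r_1}|\le1$. Since $R_1\le K^{3/2-\epsilon}$, we have $|n_1|j^2\le R_1^{2/3}$. By Cauchy's inequality, \eqref{eq:fourth} and Theorem \ref{thm:sieve}, the last display is
\[
\lle\frac1{r_0(deR_1)^{3/2}}\cdot\frac{R_1}{jK}\Big(\frac{d\,(g,de)}g\Big)^{1/2}\cdot R_1^{2/3}\Big(\frac{R_1(g,e)}g\Big)^{1/2}\le\frac{(g,de)}{r_0\,d\,e\,g\,j}\cdot\frac{R^{2/3}}K .
\]
Summing over the remaining variables gives
\begin{equation}\label{eq:dual}
\sum_{r\le R}|\Sigma^*(r)|r^{-1/2}\lle R^{2/3}/K .
\end{equation}

\subsection{The main terms}
By Lemma \ref{lem:first},
\[
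\Phi_0(y)=y^\alpha K^{-2\beta}C_{2\beta}(K)+y^{-\alpha}K^{-2\alpha-2\beta}C_{2\alpha+2\beta}(K).
\]
The coefficients continue meromorphically to $\Re\beta>-1/4$, and $C_\theta(K)=C_\theta(\infty)+O(1/K)$. For $n=0$, the sums over $j$ in \eqref{eq:exact} are combinations of Hurwitz zeta functions, and $\mathscr Z_F(z)$ is $\zeta(2z-1)$ times a finite Euler product. By \eqref{eq:LD},
\begin{equation}\label{eq:four}
\E\,\lambda(r^2)L(s)L(z)=\sum_{\theta}A_\theta(r)C_\theta(K)K^{-\theta}+\sum_{e_1e_2|r}\frac{\mu^2(e_1)}{(e_1e_2)^z}\Sigma^*\Big(\frac r{e_2}\Big),
\end{equation}
where $\theta\in\{0,2\alpha,2\beta,2\alpha+2\beta\}$. The $A_\theta(r)$ are independent of $K$ and $h$, each $A_\theta(1)$ is a product of zeta values, $A_0(r)C_0=M_r(\alpha,\beta)$, and $C_{2\alpha}=g_0$.

We identify the other three terms by symmetry. Fix $r$ and generic $\alpha,\beta$, and let $K\to\infty$. By \eqref{eq:Phi} the last sum in \eqref{eq:four} is negligible, so the left side determines the four numbers $A_\theta(r)C_\theta(\infty)$.

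Before normalization, \eqref{eq:four} is linear in $h$, and it remains valid if $h$ is perturbed by $O(1/K)$ in $C_c^\infty$. Apply it with $-\alpha$ in place of $\alpha$ and with the weight $h(k/K)K^{2\alpha}X_k(\alpha)$. By the functional equation, the diagonal term of this new formula gives
\[
A_{2\alpha}(r)C_{2\alpha}(\infty)=M_r(-\alpha,\beta)\lim_{K\to\infty}K^{2\alpha}\,\E X_k(\alpha).
\]
The cases $\theta=2\beta$ and $\theta=2\alpha+2\beta$ are the same. In particular $A_\theta(r)/A_\theta(1)=M_r/M_1\ll r^{-1/2+\epsilon}$, with the appropriate signs in $M_r$.

So the first sum in \eqref{eq:four} differs from the main term of Theorem \ref{thm:moment} by $\lle r^{-1/2}K^{-1}$, uniformly in $r\le R$. With \eqref{eq:dual}, this proves the theorem. \qed

\section{The off-diagonal terms for short Dirichlet polynomials}\label{sec:off}
Put
\begin{gather*}
\Xi(w)=\sqrt\pi(4\pi)^ww\int_0^\infty\Re B(v)v^{w-1}dv,\\
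Z_N(w)=\zeta(2w)\prod_{p|N}(1-p^{-1/2-w})(1-p^{-2w})\prod_{p\nmid N}\Big(1+\frac{1-p^{-2w}}{(p-1)p^{1/2+w}}\Big).
\end{gather*}
By Lemma \ref{lem:bessel}, $\Xi$ is holomorphic and rapidly decreasing in $0\le\Re w\le1$. Moreover $\Xi(0)=1+O(1/K)$, and $\Xi(1/2)$ is negligible.

\begin{lem}\label{lem:short}
For $i=1,2$ let $\phi_i\in C_c^\infty(0,\infty)$, $c_i(l)\lle1$, $N_i=M_iL_i$ and
\[
Q_i=\sum_m\phi_i\Big(\frac m{M_i}\Big)\frac{\lambda(m^2)}{\sqrt m}\sum_{l\sim L_i}c_i(l)\frac{\lambda(l^2)}{\sqrt l}.
\]
Suppose that $L_1L_2,N_1,N_2\le K^{2-\delta}$ and $N_1N_2\le K^{3-\delta}$. Write $Q_1Q_2=\sum_N\gamma_N\lambda(N^2)N^{-1/2}$. Then, for $0<\sigma<1/2$,
\begin{equation}\label{eq:short}
\E\,Q_1Q_2=\gamma_1+\frac1{2\pi i}\int_{(\sigma)}\Xi(w)K^{-2w}\sum_N\gamma_NN^{w-1}Z_N(w)\frac{dw}w+O(K^{-\delta/3}).
\end{equation}
\end{lem}
\begin{proof}
We follow \cite[Sections 3 and 4]{Young}. Put $\mathcal T_c(N)=S(N^2,1;c)\ee(2N/c)$. Then
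\begin{equation}\label{eq:single}
\E\,\lambda(N^2)=\one_{N=1}+\sqrt{\pi/N}\sum_cc^{-1/2}\Re\Big(\mathcal T_c(N)B\Big(\frac{K^2c}{4\pi N}\Big)\Big).
\end{equation}
Write $c=c_0c_1$ with $c_0|N^\infty$ and $(c_1,N)=1$. Then $\mathcal T_c(N)=\mu(c_0)\mathcal T_{c_1}(N/c_0)$. On reduced residues, expand $\mathcal T_{c_1}=\sum_\chi t(\chi)\chi$. The quantity $|t(\chi)|$ is multiplicative, and
\[
t(\chi)=\frac1{\phi(c_1)}\sums_{x,n\Mod{c_1}}\bar\chi(xn)\ee\Big(\frac{n(x+1)^2}{c_1}\Big).
\]

\emph{Principal characters.} For the principal character modulo $p^\nu$, the coefficient is $1/(p-1)$ if $\nu=1$, is $p^{\nu/2}$ if $\nu$ is even, and vanishes otherwise \cite[Lemma 4.3]{Young}. Mellin inversion gives the integral in \eqref{eq:short} on $\Re w=1$. The residue at $w=1/2$ is negligible.

\emph{Other characters.} Let $\chi\bmod p^\nu$ have conductor $p^j>1$. The Gauss sum over $n$ vanishes unless $\nu-j=2i$ and $p^i\|x+1$, and it then has modulus $p^{\nu-j/2}$. The remaining sum over $x$ is $p^i\sum_{y\bmod p^j}\bar\chi(y(p^i-y))$, of modulus $p^i|\sum_{y\bmod p^j}\chi^2(y)\ee(yp^{i-j})|$. So $t(\chi)\ll1$ if $i=0$, and $t(\chi)\ll p^{i+1/2}$ in general.

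Thus, if $\chi$ has conductor $q$, then $t(\chi)$ is supported on $c_1=qbv^2$, where $b$ is the product of the primes $p\nmid q$ with $p\|c_1$. It is $\lle v(v,q)^{1/2}/b$ there. For square-free $D_0$ coprime to $q$, it follows that
\begin{equation}\label{eq:weights}
\sum_{c_1\le C/c_0,\ qD_0|c_1}\frac{|t(\chi)|}{\sqrt{c_0c_1}}\lle\frac{C^{1/2}}{qc_0D_0}.
\end{equation}

Assume $M_1\ge M_2$. By \eqref{eq:hecke} we may treat $Q_2$ as a sum of $\lambda(n^2)n^{-1/2}$ with coefficients $\lle1$. We consider $n\asymp N_2$; smaller dyadic ranges give smaller bounds. Put $C=N_1N_2K^{-2+\epsilon}$.

Apply \eqref{eq:hecke} to $\lambda(l^2)\lambda(n^2)$ and then to the product with $\lambda(m^2)$. Separate the divisibility conditions by inclusion--exclusion. We obtain terms $\lambda(N^2)$ with
\[
N=em'l'n',\qquad(m,l,n)=(d_1m',d_2l',d_3n').
\]
Here $d=d_1d_2d_3$ is square-full, $d_1^2|d$ and $e\le d$. There are $\lle1$ terms for each $d$, and only $c\le Ce/d$ matters in \eqref{eq:single}.

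Separate the variables in $B$ by Mellin inversion. Remove the condition $(c_1,N)=1$ by M\"obius inversion over $D_0$, and put $D=c_0D_0$. By \eqref{eq:weights}, conductors $q\sim F$ with $q>1$ contribute
\[
\lle\frac{C^{1/2}}{dF}\sum_{D\le C}\frac{\mu^2(D)}D\sum_{q\sim F}\ \sum_{\chi\text{ primitive}\Mod q}\Big|\sum_{D|em'l'n'}\frac{\phi(m')c(l')c'(n')\chi(m'l'n')}{m'l'n'}\Big| ,
\]
where $\phi$ is smooth and $c,c'\lle1$. Fix $(D,l')$ and $(D,n')$. What is left of the condition is $D_1|m'$ for some $D_1|D$. By Poisson summation, the sum over $m'$ is negligible unless $1/D_1\lle Fd_1/M_1$. In that case, apply Cauchy's inequality and the multiplicative large sieve in the variables $m'l'/D_1$ and $n'$. The sum over $q$ and $\chi$ is
\[
\lle\sqrt d\,\Big(\frac{F^2}{\sqrt{N_1N_2}}+\frac F{\sqrt{N_1}}+\frac F{\sqrt{N_2}}\Big)+\frac{Fd_1}{M_1}.
\]
We have $F\le C$, $d_1\le\sqrt d$, and $\sum d^{-1/2}\lle1$ over square-full $d$. So the total is
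\[
\lle\frac{C^{3/2}}{\sqrt{N_1N_2}}+\Big(\frac C{N_1}+\frac C{N_2}+\frac C{M_1^2}\Big)^{1/2}\lle\frac{N_1N_2}{K^3}+\frac{(N_1+N_2+L_1L_2)^{1/2}}K .\qedhere
\]
\end{proof}

\section{Analysis of truncated ratios}\label{sec:T}
Put $\LL=\log K$ and $\delta_n=\log n/\LL$. Write $L(s)=\sum a(m)m^{-s}$ and $1/L(s)=\sum b(d)d^{-s}$. For real $S\in C_c^\infty((1,\infty)\times\R)$ define
\[
T[S]=-\sum_{d,m}\frac{b(d)a(m)}{\sqrt{dm}}\sum_\pm\pm\int_0^\infty S(1+\delta_d+t,\,1-\delta_m\pm t)\,dt,\qquad
P=-\sum_{\LL<p\le K^{1/4}}\delta_p\frac{\lambda(p^2)}{\sqrt p}.
\]
For $j=0,1$, we say that $P^jT[S]$ has \emph{type} $(a,\rho)$ if
\[
\xi-1+j/4<a\quad\text{and}\quad\xi-\eta+j/4<\rho
\]
on the support of $S(\xi,\eta)$. The whole polynomial then has length below $K^\rho$, and the part other than $m$ has length below $K^a$. Two types are \emph{compatible} if
\[
\text{(I)}\quad a+a'\le\tfrac32,\qquad\text{or}\qquad\text{(II)}\quad a+a'\le2,\quad\rho,\rho'\le2,\quad\rho+\rho'\le3 .
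\]

Let $\Omega=(1,\infty)\times(0,1)$. We regard elements of $L^2(\Omega)$ as Hilbert--Schmidt operators, with inner product $\langle\cdot,\cdot\rangle$ and transpose $S^*$, and we extend them by zero outside $\Omega$. Put $S^o(\xi,\eta)=S(\xi,\eta)-S(\xi,-\eta)$. On $\Omega$ define
\begin{gather*}
\Theta=\one_{\xi-\eta<1/4},\qquad\Box S(\xi,\eta)=\int_{-1/4}^{1/4}\big(S(\xi+v,\eta)-S^o(\xi,\eta+v)\big)dv,\\
[S,S']=\tfrac1{32}\langle S,S'\rangle+\langle\Theta,S\rangle\langle\Theta,S'\rangle-\langle\Theta^*S,\Theta^*S'\rangle-\langle S\Theta^*,S'\Theta^*\rangle .
\end{gather*}
The $T[S]$ are modelled on the characters of $USp(2N)$ indexed by hooks, and the next lemma reflects their orthogonality and the Murnaghan--Nakayama rule. The proof does not use this analogy.

\begin{lem}\label{lem:T}
Let $S,S'\in C_c^\infty(\Omega)$ and $K\to\infty$. Whenever the two factors have compatible types,
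\begin{gather*}
\E\,T[S]\cdot T[S']\to\langle S,S'\rangle,\qquad\E\,T[S]\cdot PT[S']\to\langle S,\Box S'\rangle,\\
\E\,PT[S]\cdot PT[S']\to\langle\Theta,S\rangle\langle\Theta,S'\rangle+\langle\Box S,\Box S'\rangle+[S,S'] .
\end{gather*}
For types with $\rho\le2$ we have $\E\,T[S]\to0$ and $\E\,PT[S]\to\langle\Theta,S\rangle$. Finally $\E P^2\to1/32=\|\Theta\|^2$.
\end{lem}
\begin{proof}
Let $\hat S(\gamma,\alpha)=\iint S(\xi,\eta)e^{\gamma(\xi-1)+\alpha(1-\eta)}d\xi\,d\eta$. For $\Re\gamma$ large,
\begin{equation}\label{eq:mellin}
T[S]=\frac{-1}{(2\pi i)^2}\iint\hat S(\gamma,\alpha)\frac{2\alpha}{\gamma^2-\alpha^2}\,\frac{L(1/2+\alpha/\LL)}{L(1/2+\gamma/\LL)}\,d\alpha\,d\gamma .
\end{equation}

\emph{Step 1: Sato--Tate means.} Let $Y_j(\alpha,\alpha')$ be the meromorphically continued mean of
\[
P^j\frac{L(1/2+\alpha/\LL)L(1/2+\alpha'/\LL)}{L(1/2+\gamma/\LL)L(1/2+\gamma'/\LL)}
\]
when the $\lambda(p)$ are independent Sato--Tate variables. Put $\zeta_x=\zeta(1+x/\LL)$. Expanding the Euler factors gives
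\[
Y_0=\frac{\zeta_{2\alpha}\zeta_{2\alpha'}\zeta_{\alpha+\alpha'}\zeta_{\gamma+\gamma'}}{\zeta_{\alpha+\gamma}\zeta_{\alpha+\gamma'}\zeta_{\alpha'+\gamma}\zeta_{\alpha'+\gamma'}}\,\mathcal A .
\]
The Euler product $\mathcal A$ converges absolutely for small shifts and equals $1$ when they all vanish. Inserting $\lambda(p^2)$ multiplies the factor at $p$ by
\[
p^{-1/2}\big(e^{-\alpha\delta_p}+e^{-\alpha'\delta_p}-e^{-\gamma\delta_p}-e^{-\gamma'\delta_p}\big)+O(1/p),
\]
and inserting $\lambda(p^2)^2$ multiplies it by $1+O(p^{-1/2})$. Hence $Y_j/Y_0\to\mathfrak m_j$, where
\[
\mathfrak m_0=1,\qquad\mathfrak m_1=\int_0^{1/4}\big(e^{-\gamma v}+e^{-\gamma'v}-e^{-\alpha v}-e^{-\alpha'v}\big)dv,\qquad\mathfrak m_2=\mathfrak m_1^2+\tfrac1{32}.
\]
Therefore
\[
\frac{4\alpha\alpha'\,Y_j(\alpha,\alpha')}{(\gamma^2-\alpha^2)(\gamma'^2-\alpha'^2)}\to\mathcal Y_j(\alpha,\alpha'):=\mathfrak m_j\Big(\frac1{(\alpha+\alpha')(\gamma+\gamma')}+\frac1{(\gamma-\alpha)(\gamma'-\alpha')}\Big).
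\]
We claim that, on the lines $\Re\gamma=\Re\gamma'=3$, $\Re\alpha=2$, $\Re\alpha'=1$,
\begin{equation}\label{eq:limit}
\E\,P^jT[S]T[S']\to\sum_{\varepsilon,\varepsilon'=\pm1}\frac{\varepsilon\varepsilon'}{(2\pi i)^4}\int\hat S(\gamma,\alpha)\hat S'(\gamma',\alpha')e^{(\varepsilon-1)\alpha+(\varepsilon'-1)\alpha'}\mathcal Y_j(\varepsilon\alpha,\varepsilon'\alpha').
\end{equation}
On these lines $Y_j(\pm\alpha,\pm\alpha')$ grows at most polynomially, uniformly in $K$. So limits may be taken under the integral.

\emph{Step 2: case} (I). Integrate first over $\gamma$ and $\gamma'$ in \eqref{eq:mellin}. This leaves two $L$-values times $\sum_{r\le K^{3/2-\delta}}c_r\lambda(r^2)r^{-1/2}$, where $c_r\lle1$ decays rapidly in $\alpha$ and $\alpha'$. Apply Theorem \ref{thm:moment}. Since $M_r$ is the Sato--Tate mean and $X_k(\alpha/\LL)\to e^{-2\alpha}$, we get \eqref{eq:limit}. This step does not need $S$ and $S'$ to be supported in $\Omega$.

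\emph{Step 3: case} (II). Use $a(m)=\sum_{n^2|m}\lambda(m^2/n^4)$, make dyadic partitions, and separate variables. Lemma \ref{lem:short} applies to each piece, so \eqref{eq:short} holds for the whole product with a power saving. The term $\gamma_1$ gives the summand $\varepsilon=\varepsilon'=1$ of \eqref{eq:limit}.

In the integral take $\sigma=1/(2\LL)$, insert \eqref{eq:mellin}, and write $x=w\LL$. For $j=0$ the sum over $N$ is an absolutely convergent Euler product. It equals
\[
\zeta(2w)\,Y_0(\alpha,\alpha')\,\frac{\zeta_{\alpha-x}\zeta_{\alpha'-x}\zeta_{\gamma+x}\zeta_{\gamma'+x}}{\zeta_{\alpha+x}\zeta_{\alpha'+x}\zeta_{\gamma-x}\zeta_{\gamma'-x}},
\]
with $\mathcal A$ replaced by another product of the same kind. For $j>0$, the integrand of $\mathfrak m_1$ acquires the terms $e^{-xv}-e^{xv}$.

Truncate the imaginary parts of $\alpha,\alpha',\gamma,\gamma',w$ at $\LL$, and move to $\Re w=\LL^{-1/2}$. This stays within the classical zero-free region of $\zeta$. The new integral is $o(1)$, since $P^j$ contributes at most $\LL^{O(1)}K^{\Re w/2}$ against $K^{-2\Re w}$. As $\zeta(0)=-1/2$, the poles $x=\alpha$ and $x=\alpha'$ contribute asymptotically $e^{-2\alpha}Y_j(-\alpha,\alpha')$ and $e^{-2\alpha'}Y_j(\alpha,-\alpha')$. This gives \eqref{eq:limit} without the summand $\varepsilon=\varepsilon'=-1$, which vanishes by the next step.

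\emph{Step 4: evaluation.} For $S$ supported in $\Omega$, the summands with $\varepsilon=-1$ vanish on moving $\alpha$ to the right. The sum over $\varepsilon'$ replaces $S'$ by $S'^o$. By Laplace inversion, the two fractions in $\mathcal Y_0$ give $(S,S'^o)$ and $\tau(S)\tau(S'^o)$, where
\[
(S,S')=\iint_{\xi>1,\ \eta<1}SS',\qquad\tau(S)=\int_1^\infty S(\xi,\xi)\,d\xi .
\]
Multiplication by $\mathfrak m_1$ applies the operator
\[
\mathcal DS=\int_0^{1/4}\big(S(\xi+v,\eta)-S(\xi,\eta-v)\big)dv
\]
to one kernel or to the other. We have $\tau(S)=0$ and $\tau(\mathcal DS)=-\langle\Theta,S\rangle$, and likewise for $S'^o$.

Let $\mathcal D^*$ be the adjoint of $\mathcal D$ for $(\cdot,\cdot)$. Then $(\mathcal D+\mathcal D^*)S^o=(\Box S)^o$ for $|\eta|<1$. Shifts in $\xi$ commute with shifts in $\eta$. Opposite shifts in one variable fail to commute only through the part pushed across $\xi=1$ or $\eta=1$. This gives
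\[
(\mathcal D\mathcal D^*-\mathcal D^*\mathcal D)S=\Theta\Theta^*S+S\Theta^*\Theta .
\]
The cases $j=0,1$ follow at once. For $j=2$ the limit is
\[
\tfrac1{32}\langle S,S'\rangle+\big(S,(\mathcal D^2+2\mathcal D^*\mathcal D+\mathcal D^{*2})S'^o\big)+2\langle\Theta,S\rangle\langle\Theta,S'\rangle ,
\]
which is the stated expression.

The polynomials in the last three claims have length at most $K^{2-\delta}$. By \eqref{eq:single}, only their Sato--Tate means contribute. As in Step 1, these tend to $-\tau(S)$, $-\tau(\mathcal DS)$ and $1/32$.
\end{proof}

We shall use finitely many kernels $S\in L^2(\Omega)$ that are not smooth. All are supported in the closure of
\begin{equation}\label{eq:region}
\{\xi<7/4\}\cup\{\xi<2,\ \xi-\eta<3/2\}.
\end{equation}
For such a kernel, $T[S]$ means $T[S_K]$. Here $S_K$ is smooth, is supported in the interior of the support of $S$, and tends to $S$ in $L^2$ sufficiently slowly. Lemma \ref{lem:T} remains valid, with weak inequalities in the definition of type.

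For smooth kernels supported in \eqref{eq:region}, a partition of unity gives $\E\,T[S]^2\le4\|S\|^2+o(1)$. So $T$ is linear up to errors that are $o(1)$ in mean square. Lemma \ref{lem:T} also gives $\E(P-T[\Theta])^2\to0$.

Write $Y\equiv Y'$ if $(Y-Y')\one_{L(1/2)=0}$ tends to $0$ in measure with respect to $\E$. Such relations may be multiplied by any polynomial of bounded mean square.

\begin{lem}\label{lem:zero}
If $q\in L^2(1,7/4)$, then $T[q(\xi)\eta]\equiv\int q(\xi)\xi\,d\xi$.
\end{lem}
\begin{proof}
We may assume $q\in C_c^\infty(1,7/4)$. By Step 2, \eqref{eq:limit} holds with $j=0$ for all kernels supported in $\xi<7/4$. The summands with $\varepsilon=-1$ are evaluated by substituting $-\alpha$ for $\alpha$, after which $1/(\alpha+\alpha')$ produces minus the integral over $\eta>1$. Adding all four summands gives
\begin{equation}\label{eq:general}
\E\,T[S]^2\to\|S^o\|_{L^2(\Omega)}^2+\tau(S^o)^2 .
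\end{equation}

Let $S_0=\frac12q(\xi)\eta\psi(\eta)$, where $\psi$ is an even cut-off equal to $1$ on $[-3,3]$. The weight of $m$ in $T[S_0]$ is smooth and is constant for $m\le K^3$. The conductor is $\asymp K^2$, so the functional equation gives
\[
T[S_0]=-L(1/2)\sum_d\frac{b(d)}{\sqrt d}\int_0^\infty q(1+\delta_d+t)\,t\,dt+O(K^{-A}).
\]
Thus $T[S_0]\equiv0$.

Choose $S_1$ supported in $\xi<7/4$, $\eta>1$, with $\tau(S_1)=\int q\xi$. The weight in $T[S_1]$ depends only on $dm$, so $T[S_1]=-\tau(S_1)$ exactly. Now apply \eqref{eq:general} to $S-S_0+S_1$, where $S\in C_c^\infty(\Omega)$ approximates $q(\xi)\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The majorant}
Put $T_2[S]=PT[S]-\langle\Theta,S\rangle-T[\Box S]$. It has the same type as $PT[S]$. For $Y=y+T[S_1]+T_2[S_2]$ define the quadratic form
\[
\|Y\|^2=y^2+\|S_1\|^2+[S_2,S_2],
\]
with bilinear form $\langle Y,Y'\rangle$. By Lemma \ref{lem:T}, $\E\,YY'\to\langle Y,Y'\rangle$ for compatible types. Next let
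\[
\Pi(S)=3\iint_{\xi<7/4}\xi\eta S,\qquad S^\perp=S-3\eta\one_{\xi<7/4}\int_0^1S(\xi,\eta')\eta'\,d\eta' .
\]
Lemma \ref{lem:zero} says that
\begin{equation}\label{eq:reduce}
T[S]\equiv\Pi(S)+T[S^\perp].
\end{equation}
Put $p=64/343$, $G=p+T[3p\xi\eta\one_{\xi<7/4}]$ and $S'=\frac89\xi\eta\one_{\xi<3/2}$. Then
\[
G\equiv1,\qquad\tfrac8{27}+T[S']\equiv1,\qquad\|G\|^2=p .
\]
The polynomial $G$ corresponds to the usual mollifier of length $K^{3/4}$.

Let $\varphi(\eta)=\int\Theta(\xi,\eta)\xi\,d\xi=\frac12((\eta+\frac14)^2-1)_+$ and $c=\Pi(\Theta)=191/2048$. For any $q$,
\begin{equation}\label{eq:boxq}
\Box(q(\xi)\eta)=\eta\int_{-1/4}^{1/4}\big(q(\xi+v)-q(\xi)\big)dv+q(\xi)\varphi(\eta).
\end{equation}
This gives $\langle\Theta,S'\rangle+\Pi(\Box S')=\frac{19}{27}c$. Multiplying $\frac8{27}+T[S']\equiv1$ by $P$ and using \eqref{eq:reduce}, we obtain
\[
P-c\equiv U:=T\big[(\tfrac8{27}\Theta+\tfrac89\xi\varphi(\eta)\one_{\xi<3/2})^\perp\big]+T_2[S'] .
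\]

From now on use the coordinates $s=4\xi-6$ and $t=4\eta$. Define
\[
S=s\eta\,\one_{0<s<1}\one_{t>1+s},\qquad b=\Pi(S),\qquad V=T[S^\perp]\equiv T[S]-b .
\]
The kernel $S$ is supported in $3/2\le\xi\le7/4$, $\xi-\eta\le5/4$. Hence $PT[S]$ has type $(1,3/2)$, and $\langle\Theta,S\rangle=0$. Put $R=(\Box S-cS)^\perp$ and $n_0=\Pi(\Box S-cS)$. Then
\[
UV\equiv(P-c)T[S]-bU\equiv n_0+N,\qquad N=T[R]+T_2[S]-bU .
\]
So $Y=(1+2n_0)G+2N$ satisfies $Y\equiv1+2UV$.

Both $U$ and $V$ have types with $a=3/4$, and $\langle U,V\rangle=0$ since their $T$-kernels have disjoint supports. Taking $\sigma^2=\|V\|/\|U\|$ in \eqref{eq:sos} gives
\begin{equation}\label{eq:key}
\E\,\one_{L(1/2)=0}\le\E\,Y^2+2\|U\|\|V\|+o(1).
\end{equation}

To evaluate $\E Y^2$, cut the two kernels of $Y$ according to the value of $(a,\rho)$ at each point. This value is $(\xi-1,\xi-\eta)$ for $T$, and $(\xi-\frac34,\xi-\eta+\frac14)$ for $T_2$. We obtain $Y=Y_1+Y_2+Y_3+Y_4$, with the constant placed in $Y_3$:
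\[
\begin{array}{c|cccc}
&Y_1&Y_2&Y_3&Y_4\\\hline
\text{region}&\rho>\frac32&a>\frac34,\ \rho>\frac54&a\le\frac34,\ \rho\le\frac32&a>\frac34,\ \rho\le\frac54\\[2pt]
\text{type}&(\frac34,\frac74)&(1,\frac32)&(\frac34,\frac32)&(1,\frac54)
\end{array}
\]
All pairs are compatible except $(Y_1,Y_2)$, for which we use Cauchy's inequality. The kernels of $Y_1$ and $Y_2$ have disjoint supports, and their $T_2$-kernels vanish for $\xi<5/4$ and for $\eta>3/4$. So $\langle Y_1,Y_2\rangle=0$. Also $\langle G,N\rangle=0$. Therefore
\begin{equation}\label{eq:Y}
\E\,Y^2\le p(1+2n_0)^2+4\|N\|^2+2\|Y_1\|\|Y_2\|+o(1).
\end{equation}

\subsection{Numerical values}
Everything that remains is an integral of a polynomial. Put $\omega=(1+s)^3/64$, so that $3\int S\eta\,d\eta=s(1-\omega)$. By \eqref{eq:boxq} and the definitions,
\begin{align*}
b&=\tfrac14\int_0^1s(1-\omega)(\tfrac32+\tfrac s4)\,ds=0.19217\ldots,\\
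n_0&=c(\tfrac5{24}-b)-\tfrac1{16}\int_0^1s^2(1-\omega)(\tfrac74+\tfrac s8)\,ds=-0.03356\ldots,\\
\|U\|^2&=\tfrac8{27}\big(\|\Theta^\perp\|^2+3\|\varphi\|^2-c^2\big)=\tfrac8{27}\big(\tfrac{19}{512}-c^2\big)<0.00842,\\
\|V\|^2&=\tfrac1{12}\int_0^1s^2\omega(1-\omega)\,ds<0.00219,\\
[S,S]&=\tfrac1{384}\int_0^1s^2(1-\omega)\,ds-\tfrac1{12}\int_0^{1/4}\big(v-\tfrac{v^2}2\big)^2dv<0.00044 .
\end{align*}
The kernel $R$ is supported in $-1\le s\le2$. We treat three ranges.

For $1<s<2$ we have $R=\frac t{32}(\min(1,t-1)^2-(s-1)^2)_+\one_{t>1}$. This range contributes $2^{-14}\cdot\frac8{15}(\frac{97}{168}+\frac{56}3)<0.000627$ to $\|R\|^2$.

For $-1<s<0$ we have $R=-(\frac t{32}((1+s)^2-(t-1)_+^2)_+)^\perp$. This contributes at most $2^{-14}\cdot\frac{67}{315}<0.000013$.

For $0<s<1$ we have $R=(s\varphi+(g_1+8cg_2)/32)^\perp$, where
\[
g_1=s\min\big(4t,(1+s)^2-(t-1)^2\big)_+-t\big(1-(t-1)_+^2\big)_+,\qquad g_2=st\one_{t<1+s}.
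\]
The integrals of $g_1^2$, $g_1g_2$ and $g_2^2$ against $ds\,dt$ are $\frac{1255}{504}$, $\frac{1037}{1260}$ and $\frac{37}{60}$. Both functions vanish on the support of $\varphi$. The projection subtracts $\varpi(s)\eta$, where $\varpi=cs+(\frac12+c)s\omega-\frac{49}{5120}$. So this range contributes
\[
\tfrac1{12}\|\varphi\|^2+2^{-14}\iint(g_1+8cg_2)^2-\tfrac1{12}\int_0^1\varpi^2<0.000520+0.000248-0.000485 .
\]

Altogether $\|R\|^2<0.00093$. We have $[S,S']=0$, and $R\ge0$ for $\xi<3/2$, $\eta>3/4$. Hence $\langle T[R]+T_2[S],U\rangle\ge0$, and
\[
\|N\|^2\le\|R\|^2+[S,S]+b^2\|U\|^2<0.00169 .
\]

The $T$-kernel of $Y_1$ is supported on $0<t<s<1$. There it equals
\[
\eta\big(3p(1+2n_0)\xi+s-\tfrac14+2cs-2\varpi(s)\big),
\]
which lies between $0$ and $1.54\eta$. The $T_2$-kernel of $Y_1$ is $-2bS'\one_{\xi-\eta>5/4}$. On each of these two triangles $\iint\eta^2=1/3072$. The kernels of $Y_2$ are $2R\one_{s>1}\one_{t<1+s}$ and $2S\one_{t<2+s}$. Thus
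\[
\|Y_1\|^2\le\frac{1.54^2+(8b/3)^2/32}{3072}<0.028^2,\qquad
\|Y_2\|^2=4\Big(\frac{575}{504\cdot2^{14}}+\frac{311}{60\cdot24576}\Big)<0.034^2 .
\]
Inserting these values into \eqref{eq:key} and \eqref{eq:Y}, we find
\[
\limsup_{K\to\infty}\E\,\one_{L(1/2)=0}\le0.16243+0.00676+0.00191+0.00859<0.1797 .
\]
Since $\E1=1+o(1)$, this proves Theorem \ref{thm:main} with harmonic weights.

\subsection{Removing the harmonic weights}
After replacing $h(t)$ by $th(t)$, it suffices to show that
\begin{equation}\label{eq:natural}
\E\,L(1)\one_{L(1/2)=0}\le0.1797\,\E L(1)+o(1).
\end{equation}
By the convexity bound, $L(1)=\sum_ma(m)m^{-1}\exp(-m/K^{1.1})+o(1)$. By \eqref{eq:hecke}, \eqref{eq:single} and Weil's bound, the terms $m>X$ have mean square $O(X^{-1/2})+o(1)$. In particular $\E L(1)\to\zeta(2)$. By the Weierstrass theorem there is a fixed polynomial $Q\ge0$ in finitely many $\lambda(p^2)$ such that $\limsup\E|L(1)-Q|\le\epsilon$.

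Insert $Q$ into the averages of Section \ref{sec:T}. This changes the lengths by a bounded factor and alters finitely many Euler factors. At each of these primes the local ratio of $L$-factors tends to $1$. So every limit in Lemmas \ref{lem:T} and \ref{lem:zero} is multiplied by the Sato--Tate mean of $Q$. The argument above then gives $\E\,Q\one_{L(1/2)=0}\le0.1797\,\E Q+o(1)$. Letting $\epsilon\to0$ proves \eqref{eq:natural}. \qed

\end{document}
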